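\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\YY}{\mathscr{Y}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
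\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Log}{Log}

\title{O-minimal GAGA for flat bundles with arbitrary monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The flat and algebraic coordinates on a flat bundle usually give different definable structures. We show that subspaces and coherent subsheaves which are definable in the flat coordinates are nevertheless algebraic, for arbitrary monodromy and in every o-minimal structure. When the structure contains $\R_\an$ we determine exactly which algebraic ones occur. The comparison theorem of Bakker--Mullane and its converse by Esnault--Kerz are special cases.
\end{abstract}
\maketitle

\section{Introduction}

A complex local system $V$ on an algebraic variety $X$ gives two models of the holomorphic bundle $\O_{X^\an}\otimes V$. One is the algebraic bundle $V_{\O_X}$ of Deligne's Riemann--Hilbert correspondence \cite{Del}. The other is the bundle $\O_{X^\df}\otimes V$ glued from finitely many flat frames, which makes sense in any o-minimal structure.

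Bakker and Mullane \cite[Theorem 1.2]{BM} proved that the two models agree over $\R_{\an,\exp}$ if the local monodromy at infinity has eigenvalues of norm one. Esnault and Kerz \cite{EK} proved the converse over $\R_{\an,\exp}$ for smooth $X$, and Binyamini \cite{Bin} gave an effective version for quasi-unipotent monodromy. Together with the definable Chow and GAGA theorems \cite{PS,BBT}, the comparison shows that subvarieties and subsheaves which are definable in flat coordinates are algebraic. We prove that this conclusion needs no assumption on the monodromy, and we describe the difference between the two models when they disagree.

We allow nonlinear fibers. Let $X$ be an algebraic space, $G$ a linear algebraic group, and $\rho$ a $G$-local system on $X^\an$. Let $Y\to X$ be an algebraic space on which $G$ acts over $X$, and $M$ a $G$-equivariant coherent sheaf on $Y$. Cover $X$ by finitely many simply connected definable open sets and reglue $(Y^\df,M^\df)$ by the locally constant transition functions of $\rho$. This gives a definable analytic space $Y^\fl$ with a coherent sheaf $M^\fl$. Twisting instead by the algebraic $G$-torsor attached to $\rho$ (see Section \ref{sec:alg}) gives an algebraic pair $(Y^\alg,M^\alg)$. The two pairs have the same analytification $(\YY,\MM)$. We call a coherent subsheaf $\EE\subset\MM$ \emph{flat-definable} if it comes from a coherent subsheaf of $M^\fl$, and \emph{algebraic} if it comes from one of $M^\alg$.

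For instance, let $V$ have fiber $V_0$ and take $G=\GL(V_0)$. Then $Y=X$ and $M=\O_X\otimes V_0$ give the two models above, while $Y=X\times V_0$ gives their total spaces.

Let $K$ be the field of those $\alpha\in\R$ for which $t\mapsto t^\alpha$ is definable, and write $e(\alpha)=e^{2\pi i\alpha}$. By \cite{Mil}, either the structure is polynomially bounded, or it defines $\exp$ and $K=\R$.

\begin{defn}\label{defn}
An invertible matrix is \emph{admissible} if its eigenvalues lie in $e(K)$ and, in case the structure is polynomially bounded, it is semisimple.

For $T\in G$ with Jordan decomposition $T_sT_u$, let $H_s$ be the subgroup of the Zariski closure $\overline{\langle T_s\rangle}$ cut out by the characters $\chi$ with $\chi(T_s)\in e(K)$. Set $H(T)=H_s\cdot\overline{\langle T_u\rangle}$ if the structure is polynomially bounded, and $H(T)=H_s$ otherwise.

Let $c:C\to X$ be a morphism from a smooth connected curve, $p$ a puncture of $C$, and $z\in C$ a point near $p$. In a flat trivialization of $\rho$ at $c(z)$, the loop around $p$ has monodromy $T_z\in G$, which we call a \emph{local monodromy at infinity}. The same trivialization identifies $\MM$ with $M^\an$ near the fiber over $c(z)$. We say $\EE$ is \emph{stable at infinity} if for all $c$ and $p$, all $z$ sufficiently close to $p$, and all $g\in H(T_z)$, the sheaves $g\EE$ and $\EE$ have the same stalks along this fiber.
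\end{defn}

By construction, $T$ acts admissibly in a representation if and only if $H(T)$ acts trivially. Since $e(K)$ contains all roots of its elements, $H(T)$ is connected and $H(T^m)=H(T)$ for $m\geq1$. Over $\R_{\an,\exp}$, admissible means having eigenvalues of norm one.

\begin{thm}\label{main}
Fix any o-minimal structure. Let $X,\rho,Y,M$ be as above and let $\EE\subset\MM$ be a coherent subsheaf.
\begin{enumerate}
\item\label{main1} If $\EE$ is flat-definable, then it is algebraic and stable at infinity.
\item\label{main2} If the structure contains $\R_\an$, the converse holds.
\end{enumerate}
\end{thm}

The spaces may be singular and non-reduced. Applying part \eqref{main1} to ideal sheaves and to graphs gives the following.

\begin{cor}\label{chow}
In any o-minimal structure, every closed definable analytic subspace of $Y^\fl$ is algebraic in $Y^\alg$. For arbitrary local systems $V,V'$, every morphism $\O_{X^\df}\otimes V\to\O_{X^\df}\otimes V'$ analytifies to an algebraic morphism $V_{\O_X}\to V'_{\O_X}$.
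\end{cor}

As an illustration of part \eqref{main2}, take $X=\Gm$ and monodromy $\mathrm{diag}(2,4)$. An irreducible subvariety of the total space dominating $X$ is then flat-definable over $\R_{\an,\exp}$ exactly when it is algebraic and invariant under the fiberwise scalings $(u,v)\mapsto(tu,t^2v)$.

The theorem also decides when the two models agree.

\begin{cor}\label{crit}
Let $V$ be a local system on an algebraic space $X$. If $\O_{X^\df}\otimes V$ has an algebraic structure, then this structure is $V_{\O_X}$ and every local monodromy at infinity is admissible. Conversely, if every local monodromy at infinity is admissible and the o-minimal structure contains $\R_\an$, then $\O_{X^\df}\otimes V\cong(V_{\O_X})^\df$.
\end{cor}
\begin{proof}
Let $\phi:E^\an\to\O_{X^\an}\otimes V$ be an isomorphism with $E$ algebraic. Take $Y=X$ and $M=E\oplus(\O_X\otimes V_0)$, with $\GL(V_0)$ acting trivially on $E$. The graph of $\phi$ is flat-definable (resp.\ algebraic) exactly when $\phi$ is. Only the identity preserves a stalk of the graph, so the graph is stable at infinity exactly when all the $H(T)$ are trivial. Now apply Theorem \ref{main}, taking $E=V_{\O_X}$ for the converse.
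\end{proof}

Over $\R_{\an,\exp}$ the second statement is the comparison of \cite{BM}. The first, applied to an algebraic flat connection with definable flat sections, extends \cite{EK} to every o-minimal structure. At the other extreme, the definable bundle almost determines the local system.

\begin{cor}\label{rigid}
Let $V$ be a local system of rank $n$ on a connected normal variety $X$ whose algebraic monodromy group contains $\SL_n$. Suppose some local monodromy at infinity has two eigenvalues of different norms. If $\O_{X^\df}\otimes V\cong\O_{X^\df}\otimes V'$ in some o-minimal structure, then $V'\cong V\otimes L$ for a rank one local system $L$ with norm one eigenvalues at infinity.
\end{cor}

The assumption in Theorem \ref{main}\eqref{main2} cannot be omitted. On a projective curve stability at infinity is an empty condition, but semialgebraic flat sections force finite monodromy. Flatness is essential too. Example \ref{eg:curves} is a definable line bundle which is trivial on every algebraic curve and is not algebraic, and in Example \ref{eg:deligne} not even the analytification is algebraic. See \cite{Dem,EK2} for other phenomena in the category of all definable coherent sheaves.

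\subsection*{Notation}
Algebraic spaces are separated and of finite type over $\C$. We use the following facts from \cite[\S\S2--3]{BBT}, which hold in any o-minimal structure.
\begin{itemize}
\item[(F1)] Definable coherent sheaves form an abelian category on which analytification is exact and faithful. Ascending chains of coherent subsheaves stabilize. Finite push-forward preserves coherence and commutes with analytification.
\item[(F2)] A closed definable analytic subset is canonically a reduced definable analytic subspace. Hence a holomorphic map from a reduced definable analytic space is a morphism once its graph is definable (apply (F1) to the projection from the graph).
\item[(F3)] A surjective \'etale map of algebraic spaces has sections over a finite definable open cover.
\item[(F4)] Definabilization of coherent sheaves is exact and fully faithful, with image closed under subobjects. In particular, closed definable analytic subsets of algebraic spaces are algebraic, as first shown in \cite{PS}.
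\end{itemize}

\section{Algebraic structures over singular spaces}\label{sec:alg}

This section does not involve o-minimality. We extend Deligne's algebraic structure \cite[II.5.9]{Del} to arbitrary algebraic spaces. This is a form of proper descent for crystals and is surely known to experts, but we include a proof.

\begin{prop}\label{RH}
There is a unique way to give $\O_{X^\an}\otimes V$ an algebraic structure $V_{\O_X}$, for all algebraic spaces $X$ and local systems $V$, which is compatible with pullback and agrees with Deligne's for smooth varieties. It is functorial in $V$ and compatible with tensor products.
\end{prop}

A $G$-local system therefore gives an exact tensor functor from representations of $G$ to vector bundles on $X$, that is, an algebraic $G$-torsor $P$ \cite[Theorem 3.2]{DM}. Its analytification is the flat torsor. We set $Y^\alg=(P\times_XY)/G$, and let $M^\alg$ be the descent of the pullback of $M$.

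The proof of the proposition rests on a lemma.

\begin{lemma}\label{generic}
Let $s$ be a holomorphic section of an algebraic vector bundle on a scheme $X$. Suppose every irreducible closed subscheme, reduced or not, has a nonempty open subscheme on which $s$ is algebraic. Then $s$ is algebraic.
\end{lemma}
\begin{proof}
We induct on $\dim X$, and may assume that $X=\Spec A$ and $s$ is a function. It is algebraic on a dense open set $\{h\neq0\}$. After replacing $h$ by a power, $\ker h=\ker h^2$ on $A$. For some $j$ and $a\in A$ the function $h^js-a$ is supported on $\{h=0\}$. It is thus locally killed by a power of $h$, hence by $h$. So $h^{j+1}s\in A$, and by faithful flatness $h^{j+1}s=h^{j+1}a'$ with $a'\in A$. Then $s-a'$ is a section of $(\ker h)^\an$. The map $\ker h\to A/h$ is injective and the image of $s-a'$ is algebraic by induction, so $s-a'$ is algebraic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{RH}]
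Call an affine scheme $S$ a test space if $S_\red$ is smooth. It has a retraction $r:S\to S_\red$, and $r^*V_{\O_{S_\red}}$ is an algebraic structure on $\O_{S^\an}\otimes V$. If two maps from $S$ to a smooth variety agree on $S_\red$, the flat identification between the two pullbacks of Deligne's bundle is algebraic, being a finite Taylor expansion of the connection. Hence our structure is independent of $r$ and compatible with maps of test spaces.

Call an algebraic structure on $\O_{X^\an}\otimes V$ regular if it pulls back to this one on every test space over $X$. Regular structures are preserved by pullbacks and tensor products. By Lemma \ref{generic}, applied on an \'etale cover, morphisms of local systems are algebraic for regular structures. So regular structures are unique and satisfy \'etale descent. They exist when $X_\red$ is smooth, and it remains to construct one on $X=\Spec A$, by induction on the dimension.

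Choose $h\in A$ such that $U=\{h\neq0\}$ is dense and $U_\red$ is smooth. Blow up an ideal cosupported in $\{h=0\}$ which resolves $X_\red$, and take the schematic closure of $U$. This gives a projective map $\pi:X'\to X$, an isomorphism over $U$, with $X'_\red$ smooth and $h$ a nonzerodivisor on $X'$. Let $X_n\subset X$ and $X'_n\subset X'$ be cut out by $h^n$. By induction we may form
\[F_n(V)=\ker\bigl(\pi_*V_{\O_{X'}}\oplus V_{\O_{X_n}}\to\pi_*V_{\O_{X'_n}}\bigr),\]
where the map is the difference of the restrictions. Relative GAGA gives $F_n(V)^\an=F_n(\C)^\an\otimes V$.

With $B=H^0(X',\O_{X'})$, the module $F_n(\C)$ consists of the pairs $(b,\bar a)\in B\oplus A/h^n$ such that $b-a\in h^nB$. Let $h^m$ kill the kernel and cokernel of $A\to B$. For $n\geq m$ the map $A\to F_n(\C)$ is injective, and its image is the image of $F_{n+m}(\C)$. The image of $F_{n+m}(V)\to F_n(V)$ is therefore an algebraic structure on $\O_{X^\an}\otimes V$. The transition maps show that it is independent of $n\geq m$, and the two projections show that it is regular on $U$ and on every $X_n$. An irreducible scheme over $X$ either maps generically to $U$ or factors through some $X_n$, so the structure is regular by Lemma \ref{generic}.
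\end{proof}

\section{Definable subvarieties of flat bundles}\label{sec:inv}

In this section $X$ is a connected normal variety with universal cover $\tilde X$, and the monodromy is Zariski dense in $G$. We compute local monodromies in the trivializations given by points of $\tilde X$. For a dense Zariski open $U\subset X$ the preimage $\tilde U\subset\tilde X$ is connected, so shrinking $X$ does not change $G$.

Call a representation $W$ of $G$ \emph{good} if the flat sections of the associated local system over definable open sets are definable maps to the total space of $W_{\O_X}$. Taking closures of graphs shows that this can be checked over any dense Zariski open set. Good representations are closed under sums, tensor products, duals and subquotients. They are thus the representations of $G/N$ for a closed normal subgroup $N\subset G$ \cite[\S2]{DM}, which is also unchanged by shrinking $X$. As $N$ is normal, being $N$-stable does not depend on a choice of flat trivialization. Our goal is the following.

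\begin{prop}\label{inv}\hfill
\begin{enumerate}
\item\label{inv1} $N$ contains $H(T)$ for every local monodromy at infinity $T$.
\item\label{inv2} If the structure contains $\R_\an$ and $U\subset X$ is a dense Zariski open set, then $N$ is generated by the groups $H(T)$ coming from curves in $U$.
\item\label{inv3} Every closed definable analytic subset $Z\subset Y^\fl$ is $N$-stable over some dense Zariski open subset of $X$.
\end{enumerate}
\end{prop}

We need three lemmas. The first develops the use of logarithmic derivatives in \cite[Example 3.2]{BBT} and \cite{BM}, and takes the place of the multisummation argument of \cite{EK}.

\begin{lemma}\label{disk}
Let $L$ be a finite-dimensional space of multivalued holomorphic functions on a punctured disk, stable under the monodromy $T$. Suppose all their branches on sectors are definable. Then they have moderate growth at $0$ on sectors, and $T|_L$ is admissible.
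\end{lemma}
\begin{proof}
Let $f\in L$ be an eigenvector. A discrete definable set is finite, so after shrinking the disk $f$ has no zeros. The function $f'/f$ is single-valued and definable, hence meromorphic at $0$ by Picard's theorem. Thus $f=q^\alpha e^{Q(1/q)}u(q)$, where $Q$ is a polynomial without constant term and $u$ is a holomorphic unit. On each ray the definable function $f/|f|$ has a limit at $0$, so
\[\arg f(te^{i\theta})=\Imag Q(e^{-i\theta}/t)+(\Imag\alpha)\log t+O(1)\]
is bounded as $t\to0$. This holds for all $\theta$, whence $Q=0$ and $\alpha\in\R$. Moreover $t^\alpha=\lim_{\epsilon\to0^+}|f(\epsilon t)/f(\epsilon)|$ is definable, so the eigenvalue $e(\alpha)$ lies in $e(K)$.

The space $\{(g/f)':g\in L\}$ satisfies the hypotheses and has smaller dimension. Moderate growth follows by induction and integration.

If $T|_L$ is not semisimple, there are $f\neq0$ and $g$ with $Tf=\lambda f$ and $Tg=\lambda(g+2\pi if)$. Then $g/f-\log q$ is single-valued of moderate growth, hence meromorphic. Subtracting its polar part from $g/f$ and taking real parts gives a definable function $\log t+O(1)$ as $t\to0^+$. Its inverse function shows that the structure is not polynomially bounded.
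\end{proof}

The second lemma is classical. The same Baire argument appears in \cite{EK}.

\begin{lemma}\label{curves}
A holomorphic section $s$ of an algebraic vector bundle on a smooth variety is algebraic if its pullback to every smooth curve is.
\end{lemma}
\begin{proof}
We may assume the variety is affine and $s$ is a function. Take a log smooth projective compactification. Near a smooth point of the boundary choose algebraic \'etale coordinates $(q,q')$ in which the boundary is $q=0$, and expand $s=\sum a_k(q')q^k$. For each $q'$ only finitely many $a_k(q')$ with $k<0$ are nonzero. By Baire's theorem all but finitely many of these $a_k$ vanish identically. So $s$ is meromorphic outside codimension two, hence everywhere, and is therefore a rational function without poles on the variety.
\end{proof}

\begin{lemma}\label{sections}
Let $W$ be a representation of $G$ and $U\subset X$ a dense Zariski open set. A definable holomorphic section over $U$ of $(X\times W)^\fl$ or of $(X\times\PP(W))^\fl$ takes values in the fixed points of $N$.
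\end{lemma}
\begin{proof}
By continuity we may shrink $U$, and assume it is smooth with \'etale coordinates. We view the section as an equivariant map on $\tilde U$. Its values span a subrepresentation, which we may assume is $W$. Let $n=\dim W$.

First let $s:\tilde U\to W$ be a section of the vector bundle. Its derivatives $\partial^\beta s$ are again definable sections, and at any point they span $W$. Near a puncture of a curve in $U$, the flat coordinates of $\partial^\beta s$ span a space as in Lemma \ref{disk}, so they have moderate growth. Since the connection on $W_{\O_X}$ has regular singularities, $\partial^\beta s$ is algebraic on every curve, and hence on $U$ by Lemma \ref{curves}. Over a smaller $U$, some $n$ of these derivatives form an algebraic frame with definable flat coordinates. Thus $W$ is good and $N$ acts trivially.

Now consider a section of the projective bundle, with local lifts $f$ to $W\setminus\{0\}$. We normalize $f$ by a Wronskian, as in classical projective differential geometry. Order multi-indices by degree and then lexicographically. Let $\beta_1<\dots<\beta_n$ be those $\beta$ for which $\partial^\beta f$ is not in the span of the earlier derivatives over the meromorphic functions. By the Leibniz rule and analytic continuation they do not depend on the lift, and
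\[w(f)=\partial^{\beta_1}f\wedge\dots\wedge\partial^{\beta_n}f\not\equiv0\]
satisfies $w(uf)=u^nw(f)$ for units $u$. The zero set of $w(f)$ is therefore a closed definable analytic subset of $U$. It is algebraic by (F4), and we remove it. Then $f^n/w(f)$ is a well-defined definable section of the flat bundle with fiber $\Sym^nW\otimes(\det W)^{-1}$. By the first case $N$ fixes its values, so $N$ fixes the lines spanned by the values of $f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inv}]
For part \eqref{inv1}, let $W$ be a faithful representation of $G/N$ and pull it back to a curve. Near a puncture, the coordinates of the flat sections in an algebraic frame span a space $L$ as in Lemma \ref{disk}, and $W$ embeds $T$-equivariantly in $L^{\dim W}$. So $T$ acts admissibly on $W$, that is, $H(T)\subset N$.

For part \eqref{inv2} we may assume $U$ is smooth and affine. The group $N'$ generated by the connected groups $H(T)$ is closed. It is normalized by the monodromy, hence normal. We must show that any representation $W$ of $G/N'$ is good, and this is the computation of \cite{BM}. Take a log smooth projective compactification of $U$. On a coordinate polydisk, in an algebraic frame of Deligne's extension of $W_{\O_U}$, a flat frame has matrix
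\[\Phi(q)\,q_1^{R_1}\cdots q_k^{R_k},\]
with $\Phi$ holomorphic and $\exp(2\pi iR_j)$ the monodromies around the boundary branches. These are local monodromies of transversal curves, so they are admissible. Thus $R_j$ has eigenvalues in $K$, and is semisimple unless $\log$ is definable. Hence $q_j^{R_j}$ is definable on sectors. The matrix $\Phi$ is $\R_\an$-definable on smaller polydisks, finitely many of which cover the compactification. So $W$ is good.

For part \eqref{inv3} we may assume $X$ is smooth and affine. Let $Y_1\to Y$ be an affine \'etale cover. The action map $G\times Y_1\to Y$ is surjective, and equivariant for left translation on $G$. Replacing $Z$ by its preimage, we may assume $Y$ is affine. It then embeds equivariantly as a closed subscheme of $X\times W$ for some representation $W$, so we may take $Y=X\times W$.

Let $\bar Z$ be the closure of $Z$ in the bundle $\pi:(X\times\PP(W\oplus\C))^\fl\to X^\df$. The set $Z$ has finitely many irreducible components, all definable. The frontier of a $k$-dimensional component lies in the hyperplane at infinity and has real dimension less than $2k$. By Bishop's theorem \cite[Lemma 9]{Bis}, a purely $k$-dimensional analytic set extends across an analytic subset if its frontier there has zero $2k$-dimensional measure. So $\bar Z$ is analytic. The images of its components in $X$ are closed, analytic and definable, hence algebraic. After shrinking $X$, every component surjects onto $X$.

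Let $\mathscr J$ be the analytic ideal sheaf of $\bar Z$, let $S_d=\Sym^d(W\oplus\C)^\vee$, and let $I_d(x)$ be the space of degree $d$ forms vanishing on the set $\bar Z_x$. Outside a nowhere dense closed analytic subset $B_d\subset X^\an$, the map $\bar Z\to X^\an$ is flat with reduced fibers and $\pi_*\mathscr J(d)$ commutes with base change \cite{BS,Ban}. There the coherent analytic sheaf $\pi_*\mathscr J(d)$ is a subbundle of $\O_{X^\an}\otimes S_d$, of rank $r$ say, with fibers $I_d(x)$. Its determinant defines a meromorphic section of the flat bundle with fiber $\PP(\wedge^rS_d)$.

The graph of this section is definable. Indeed, it is the closure of the graph of the definable map $x\mapsto\wedge^rI_d(x)$, restricted to the points near which that map is defined and continuous. The indeterminacy locus, where the graph has fibers of positive dimension, is therefore algebraic. By Lemma \ref{sections}, $I_d(x)$ is $N$-stable for $x\notin B_d$. So $\bar Z_x$ is $N$-stable for $x\notin\bigcup_dB_d$. These fibers are dense in $\bar Z$ by Baire's theorem, and so $\bar Z$ and $Z$ are $N$-stable.
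\end{proof}

\begin{proof}[Proof of Corollary \ref{rigid}]
Let $G$ be the algebraic monodromy group of $V\oplus V'$. Some local monodromy acts inadmissibly on $\mathrm{End}(V)$, so by Proposition \ref{inv}\eqref{inv1} the image of $N$ in $\GL(V_0)$ is not central. It is normalized by $\SL_n$, so it contains $\SL_n$. By Lemma \ref{sections} the given isomorphism takes values in $L=\Hom_N(V,V')$. Schur's lemma shows that $L$ has rank one and $V\otimes L\cong V'$. Since $N$ acts trivially on $L$, the local monodromies of $L$ are admissible.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with the case of a normal base and a torsion-free quotient. Here the group $N$ gives a necessary and sufficient condition in every o-minimal structure. Throughout we write $\QQ=\MM/\EE$.

\begin{prop}\label{normal}
Let $X,G,N$ be as in Section \ref{sec:inv}, with $X$ affine, and assume every nonzero element of $\O(X)$ acts injectively on $\QQ$.
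\begin{enumerate}
\item\label{n1} If $\EE$ is $N$-stable, then it is flat-definable if and only if it is algebraic.
\item\label{n2} If $\EE$ is flat-definable, then it is $N$-stable.
\item\label{n3} If the structure contains $\R_\an$ and $\EE$ is algebraic and stable at infinity, then it is $N$-stable.
\end{enumerate}
\end{prop}

By Proposition \ref{inv}\eqref{inv1}, an $N$-stable subsheaf is stable at infinity. So the proposition proves Theorem \ref{main} in this case.

\begin{proof}
For part \eqref{n1}, choose flat sections $\sigma_a$ of $P^\an$ on a finite definable cover $\{\Omega_a\}$ of $X$. The quotient $P/N$ embeds in the frame bundle of a good representation, so the images of the $\sigma_a$ in $P/N$ are definable. The smooth surjection $P\to P/N$ has sections \'etale locally. By (F2) and (F3), after refining the cover there are sections $\tau_a$ of $P^\df$ with $\tau_a=\sigma_an_a$ for holomorphic maps $n_a:\Omega_a\to N$.

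The sections $\sigma_a$ and $\tau_a$ identify $\EE$ with two subsheaves of $M^\an$ over $\Omega_a$, which differ by $n_a$. We claim they are equal. Work in the trivialization $\sigma_a$, and let $\mu,\pr:N\times Y^\an_{\Omega_a}\to Y^\an_{\Omega_a}$ be the action and the projection. The natural map $\mu^*\EE\to\pr^*\QQ$ vanishes on every slice $\{n\}\times Y^\an_{\Omega_a}$. As $N$ is reduced, it vanishes modulo $\mathfrak m_y^k$ for all $y\in Y^\an_{\Omega_a}$ and all $k$, so it is zero by Krull's intersection theorem. Pulling back along the graphs of $n_a^{\pm1}$ proves the claim. The $\sigma_a$ give charts for $M^\fl$ and the $\tau_a$ give charts for $(M^\alg)^\df$. Thus $\EE$ is flat-definable exactly when it comes from a coherent subsheaf of $(M^\alg)^\df$, and (F4) concludes.

For the other parts we pull back to $\tilde Y=Y^\an\times_{X^\an}\tilde X$, a covering space of $\YY$ on which $G$ acts. For $g\in G$ set
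\[\KK_g=(g\tilde\EE+\tilde\EE)/\tilde\EE\subset\tilde\QQ.\]
We must show $\KK_g=0$ for $g\in N$.

For part \eqref{n2} we use jets to pass from sheaves to sets. Let $J^kM$ be the equivariant sheaf of principal parts of order $k$ over $\C$, and $Y_k=\Spec_Y\Sym(J^kM)$. A point of $Y_k^\fl$ is a pair $(y,\ell)$, with $y\in\YY$ and $\ell$ a linear form on $\MM_y/\mathfrak m_y^{k+1}\MM_y$. Let $Z_k\subset Y_k^\fl$ be the set where $\ell$ kills $\EE_y$. On a finite definable cover, choose definable generators $e_i$ of $\EE$ and functions $t=(t_1,\dots,t_m)$ embedding an \'etale chart of $Y$ in affine space. Then $Z_k$ is cut out by the functions $\ell(t^\beta e_i)$ with $|\beta|\leq k$. These are definable and holomorphic, since they are computed from derivatives of definable lifts of the $e_i$.

By Proposition \ref{inv}\eqref{inv3}, $Z_k$ is $N$-stable over $\{h_k\neq0\}$ for some nonzero $h_k\in\O(X)$. By Krull's theorem the fibers of the sets $Z_k$ over $y$ determine $\EE_y$. So for $g\in N$ the support of $\KK_g$ lies in $\bigcup_k\{h_k=0\}$. By Baire's theorem each of its irreducible components lies in a single $\{h_k=0\}$. Thus $\KK_g$ is locally killed by a finite product of powers of the $h_k$, and it vanishes by the assumption on $\QQ$.

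For part \eqref{n3}, let $D_1,\dots,D_m\subset Y^\alg$ be the closures of the associated points of the algebraic sheaf underlying $\QQ$. By assumption they dominate $X$. Choose smooth dense affine open subsets $D_j^\circ\subset D_j$. By \cite[Corollaire 5.1]{Ver} there is a dense Zariski open $U\subset X$ over which every $D_j^\circ\to X$ is a locally trivial topological fibration. By path lifting, each irreducible component of the preimage of $D_j$ in $\tilde Y$ meets every fiber over $\tilde U$.

The associated primes of the stalks of $\QQ$ correspond to local branches of the $D_j$, because analytification is flat and preserves reducedness. So if $\KK_g\neq0$, its support contains one of the above components, and meets every fiber over $\tilde U$. But if $g\in H(T)$ for a local monodromy $T$ of a curve in $U$, stability at infinity says that $\KK_g$ vanishes along some such fiber. Hence $\KK_g=0$. So these groups preserve $\tilde\EE$, and they generate $N$ by Proposition \ref{inv}\eqref{inv2}.
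\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We compare three properties of $\EE$: being flat-definable, being algebraic, and being stable at infinity. We may assume $\EE$ has one of the first two. As in \cite{BBT,BM} we use Noetherian induction, here on $\dim X$.

All three properties can be checked on an \'etale cover of $X$. For the first this is (F3), and for the second it is descent. For the third, a curve in $X$ lifts to the cover after passing to an open subset of a finite cover of the curve. This replaces $T$ by a power and leaves $H(T)$ unchanged. So let $X=\Spec A$.

Let $\Sigma\subset A$ be the multiplicative set of functions with dense nonvanishing locus. By the ascending chain condition, definable or algebraic, there is $h\in\Sigma$ whose kernel on $\QQ$ is maximal. This kernel then contains that of every element of $\Sigma$. Multiplying $h$ by another element of $\Sigma$, we may assume that $U=\{h\neq0\}$ has smooth reduction. Since $\ker h\cap h\QQ=0$, we have
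\[\EE=\EE_1\cap\EE_2,\qquad\EE_1=\{m\in\MM:hm\in\EE\},\qquad\EE_2=\EE+h\MM.\]
Each of the three properties holds for $\EE$ if and only if it holds for both $\EE_1$ and $\EE_2$. The theorem holds for $\EE_2$ by induction, applied to $\EE_2/h\MM$ over $\Spec A/h$. We may therefore assume that every element of $\Sigma$ acts injectively on $\QQ$.

Let $B\subset(A_h)_\red$ be the normalization of $A_\red$. By smoothness there is a ring section $r:(A_h)_\red\to A_h$. Let $A'\subset A_h$ be generated by the image of $A$ and by $r(B)$. An element which is integral modulo nilpotents is integral, so $A'$ is finite over $A$. Thus $\nu:X'=\Spec A'\to X$ is finite and an isomorphism over $U$. Moreover $X'_\red=\Spec B$, and $r$ defines a retraction $X'\to X'_\red$.

Let $Y',M'$ be the base changes to $X'$, and let $\EE'\subset\MM'$ be the $h$-saturation of the image of $\nu^*\EE$. By the ascending chain condition a single power of $h$ suffices to saturate. In the other direction, $\EE$ is the preimage of $\nu_*\EE'$ under $\MM\to\nu_*\MM'$, since both are $h$-saturated and they agree over $U$. By (F1), $\EE$ is flat-definable if and only if $\EE'$ is, and likewise for algebraicity.

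The same holds for stability at infinity, since both constructions are equivariant. Indeed, a curve in $X'$ maps to a curve in $X$. Conversely, given $c:C\to X$ and $z$ near a puncture $p$, every point of $\nu^{-1}(c(z))$ comes from a point near a puncture over $p$ on one of finitely many curves in $X'$ finite over $C$. The local monodromy there is a power of $T_z$.

Finally, regard $Y'$ as a space over $X'_\red$ by the retraction. This changes neither the flat twist nor stability at infinity, and by Proposition \ref{RH} it does not change the algebraic twist. For a nonzerodivisor $b\in B$ we have $r(b)=h'/h^k$ with $h'\in\Sigma$. So the kernel of $r(b)$ on $\MM'/\EE'$ is supported in $\{h=0\}$, and is zero because $\EE'$ is $h$-saturated. On each connected component of $X'_\red$, replace $G$ by the Zariski closure of the monodromy. Proposition \ref{normal} now applies and finishes the proof.
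\end{proof}

It is natural to ask whether flatness can be dropped as well. By Corollary \ref{crit}, in a structure containing $\R_\an$ the bundle $\O_{X^\df}\otimes V$ is algebraic as soon as its pullback to every curve is. This fails for general definable bundles.

\begin{eg}\label{eg:curves}
Work over $\R_{\an,\exp}$ and let $X=\Gm^2$ with coordinates $x,y$. Cover $X$ by the four products $\Omega_a$ of slit planes on which each argument lies in $(-\pi,\pi)$ or in $(0,2\pi)$. On $\Omega_a$ set
\[w_a^\pm=\log x\pm\sqrt2\log y+20i,\qquad u_a=\Log w_a^+-\Log w_a^-,\]
where $\Log$ is the principal branch. We have $4<\Imag w_a^\pm<36$, and $w_a^\pm-w_b^\pm$ is bounded on overlaps. So the $u_a-u_b$ are bounded definable holomorphic functions, and the $e^{i(u_a-u_b)}$ form a definable cocycle. Let $\mathcal L$ be the resulting line bundle. The functions $e^{iu_a}$ define a nowhere zero holomorphic section $s$ of $\mathcal L$.

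Let $c:C\to X$ be a smooth curve, and let $x,y$ have orders $m,n$ at a puncture with uniformizer $q$. Then $w_a^\pm=(m\pm\sqrt2n)\log|q|+O(1)$. As $\sqrt2$ is irrational, the two coefficients are both zero or both nonzero. So $u_a\circ c$ is bounded, $c^*s$ is definable, and $c^*\mathcal L$ is trivial.

If $\mathcal L$ were algebraic, even in a larger o-minimal structure, then $s$ would be algebraic by (F4) and Lemma \ref{curves}, and hence definable. But along the real curve $x=y^{\sqrt2}$ with $y\to+\infty$, for the principal branches, $w_a^-=20i$ and $\Real u_a\to\infty$. So $e^{iu_a}$ winds infinitely often around $0$, which is impossible.
\end{eg}

Without flatness there need not even be an algebraic model to compare with, as in Theorem \ref{main}\eqref{main1}. The following bundle is Deligne's \cite{Del2}. Similar families of flat bundles are used in \cite{EK2}.

\begin{eg}\label{eg:deligne}
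Cover $\Gm^2$ by $\{x\notin\R_{>0}\}$ and $\{x\notin\R_{<0}\}$. Glue two trivial line bundles by $1$ on $\Imag x>0$ and by $y$ on $\Imag x<0$. The result is definable in every o-minimal structure and has degree $\pm1$ on the torus $|x|=|y|=1$. Every algebraic line bundle on $\Gm^2$ is trivial, so its analytification has no algebraic structure.
\end{eg}

\end{document}
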